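# Instance-Optimality of Monotone Properties in the Decision Tree Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a highly symmetric monotone property can have an instance-optimal query algorithm. On every input, such an algorithm must be within a constant factor of every bounded-error algorithm. Grossman, Komargodski and Naor conjectured that no nontrivial monotone graph property has one.

We prove that no such property has an instance-optimal zero-error algorithm. For bounded-error algorithms we prove the conjecture with one exception, which remains open. The exception consists of properties for which both answers have a certificate of size $O(n)$ and whose threshold in $G(n,p)$ is bounded away from $0$ and $1$.

We also show that the conjecture becomes false if graph symmetry is weakened to transitivity. We construct a monotone transitive function with a deterministic algorithm whose cost on every input is within a constant factor of the block sensitivity of that input.

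## 1 Introduction

The query complexity of monotone graph properties has been studied for fifty years, mostly in the worst case. Every nontrivial monotone property of $n$-vertex graphs needs $\Omega(n^2)$ deterministic queries [RV76] and $\Omega(n^{3/2})$ randomized queries [SW26]. Individual graphs can be much easier. In this paper we ask whether a single algorithm can take full advantage of all the easy graphs.

**Problem formulation.** An algorithm for $f:\{0,1\}^N\to\{0,1\}$ queries input bits adaptively. It is *correct* if it outputs $f(x)$ with probability at least $2/3$ on every input $x$, and *zero-error* if it always outputs $f(x)$. Let $T_A(x)$ be the expected number of queries that $A$ makes on $x$, and let
$$\mathrm{OPT}(x)=\inf\{T_A(x): A\text{ is correct}\}.$$
A correct algorithm $A$ is *$c$-instance-optimal* if $T_A(x)\le c\cdot\mathrm{OPT}(x)$ for all $x$.

### 1.1 Instance-Optimality

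Instance-optimality was introduced by Fagin, Lotem and Naor [FLN03]. Grossman, Komargodski and Naor [GKN20] began its systematic study for decision trees. The benchmark $\mathrm{OPT}(x)$ is essentially Aaronson's randomized certificate complexity at $x$ [Aar08]. The competitor is designed for $x$, and only has to check that the input is not one with the opposite answer.

**What the competitor gains.** Consider the property of having an edge. A competitor designed for a one-edge graph makes one query, whereas an algorithm that must search for the edge makes $\Omega(n^2)$.

Next consider having at least half of all possible edges. A competitor designed for a graph of density $1/2+\delta$ checks $O(1/\delta)$ random pairs. Estimating an unknown density to this accuracy takes about $1/\delta^2$ queries. This second gap needs a competitor that may err, since zero-error algorithms make $\Omega(n^2)$ queries on every input.

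**The conjecture.** Some graph properties do have instance-optimal algorithms. The example in [GKN20] is that of being a scorpion graph, which is not monotone. The authors conjectured that there is no nontrivial monotone example.

### 1.2 Our Contribution

Let $f$ be a nontrivial monotone graph property. A *witness* is a minimal graph that has the property. A *co-witness* is a minimal set of pairs whose absence rules the property out.

**Zero-error algorithms.** For every constant $c$ and all large $n$, no such $f$ has a zero-error $c$-instance-optimal algorithm (Theorem 3.1). This settles the question for deterministic and Las Vegas algorithms.

**Bounded-error algorithms.** Suppose $f$ has a $c$-instance-optimal algorithm of any kind. We prove that there are constants $a,q>0$, depending only on $c$, for which the following hold (Theorem 5.1).

1. The property has a witness and a co-witness with at most $an$ edges each.
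2. With high probability, $G(n,q)$ lacks the property and $G(n,1-q)$ has it.

Condition 2 fails for connectivity, Hamiltonicity, perfect matching, non-planarity and containment of a fixed subgraph. For every choice of $r=r(n)$, condition 1 fails for having at least $r$ edges. By Turán's theorem, it also fails for having clique number or chromatic number at least $r$. Having minimum degree at least $r$ always violates one of the two conditions. The conjecture therefore holds for all of these properties.

**What remains open.** We do not prove the bounded-error conjecture in full. Some properties satisfy both conditions, for example "the maximum and minimum degrees sum to at least $n-1$". For such properties, our theorems exclude only zero-error algorithms.

**Transitivity is not enough.** A function is *transitive* if its symmetry group acts transitively on its variables. Major lower-bound arguments for graph properties, such as those of [RV76, OSSS05], rest on transitivity. The conjecture cannot be proved from transitivity alone, because we construct a monotone transitive function with a deterministic $324$-instance-optimal algorithm (Theorem 4.1).

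### 1.3 Other Related Work

**Other benchmarks.** Liu and Mande [LM26] compare deterministic algorithms with deterministic certificates. They determine the ratio for symmetric functions, connectivity and small cliques. Competitors that know the input only up to relabeling are studied in [GKN20, BGN25, BGRT26].

**Techniques from earlier work.** Packing a witness with a co-witness is a classical route to worst-case lower bounds [Haj91]. Friedgut, Kahn and Wigderson [FKW02] combine certificates found on random graphs.

Instance-wise lower bounds that modify rarely visited parts of a graph appear in [HHRTT25]. Thorup and Wang [TW25] rewire a whole set of such vertices. We also rewire vertices, but ours are visited and must be hidden statistically.

Query lower bounds for planted subgraphs appear in [RS20, Hul26]. Lemma 5.2 gives the version we need. It applies to adaptive algorithms that are expected to probe any constant number of planted edges.

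Benjamini, Schramm and Wilson [BSW05] used cycles defined by the input bits to build functions that are cheap on *random* inputs. Hammond and Kenyon [HK08] studied the torus walks of Section 4 on random inputs, including their relation to rational approximation. The rotation number is the classical notion of Poincaré.

### 1.4 Techniques

**Lower bounds.** On a witness with $s$ edges, an instance-optimal algorithm must find most of the edges in $O(s)$ queries. So witnesses have short approximate descriptions. It follows that sparse random noise brings a graph little closer to the property, and that witnesses of linear size consist mostly of a few stars.

A zero-error algorithm must then find a linear-size witness in one random graph and a linear-size co-witness in another. We show that these can be made disjoint, which is impossible.

For bounded error, we plant a smallest witness in sparse noise. It can be detected quickly only if a constant fraction of its edges meet vertices of linear degree. If there are many such vertices, a few can be rewired without the algorithm noticing. Dense witnesses need a separate variational argument.

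**Upper bound.** The input bits steer a walk on a torus, and we compare its asymptotic slope with an irrational number. If the two differ by $d$, a walk of length $O(n/\sqrt d)$ decides the comparison. We then exhibit $\Omega(n/\sqrt d)$ disjoint ways of changing the answer.

## 2 Preliminaries

**Notation.** A graph on a set $V$ of $n$ vertices is a subset of $E=\binom V2$, and $N=|E|$. A graph property is a function $f$ on graphs that is invariant under relabeling. It is *monotone* if adding edges never decreases $f$, and *nontrivial* if it is not constant. For a map $\pi:V\to V$, let $H^\pi=\{uv:\pi(u)\pi(v)\in H\}$.

The *dual* property is $f^*(G)=1-f(E\setminus G)$. Its witnesses are the co-witnesses of $f$. Complementing answers and outputs turns a $c$-instance-optimal algorithm for $f$ into one for $f^*$, and preserves zero error.

Let $\mathrm{dist}(x)$ be the Hamming distance from $x$ to the nearest input with the opposite value. The *block sensitivity* $\mathrm{bs}(x)$ is the largest number of disjoint sets of positions such that flipping any one set changes $f(x)$.

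The following facts are standard [Nis91, Aar08].

**Lemma 2.1.**

(a) If $f(x)\ne f(y)$, then a correct algorithm on $x$ queries a position where $x$ and $y$ differ with probability at least $1/3$. Hence $\mathrm{OPT}(x)\ge\mathrm{bs}(x)/3$.

(b) $\mathrm{OPT}(x)\le3N/\mathrm{dist}(x)$.

(c) If $H$ is a witness, then $\mathrm{OPT}(H)\le|H|$.

*Proof.* For (a), the runs on $x$ and $y$ with the same random seed agree until such a position is queried. Their output distributions are at distance at least $1/3$.

For (b), query $\lceil2N/\mathrm{dist}(x)\rceil$ random positions. Output $f(x)$ if they all agree with $x$, and otherwise read the whole input. The error is at most $e^{-2}$.

For (c), query the edges of $H$, and read the whole input if one is missing. ∎

**Lemma 2.2.** Suppose a graph property has a $c$-instance-optimal algorithm $A$. There is $c_0=O(c)$ such that for every $b\ge1$ there is a test $A_b$, with outputs in $\{0,1,?\}$ and at most $c_0b$ queries, satisfying the following.

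(a) On every graph $G$, it outputs $1-f(G)$ with probability at most $0.01$.

(b) If $\mathrm{OPT}(G)\le b$, it outputs $f(G)$ with probability at least $0.99$.

(c) It can be simulated from the subgraph induced by a uniformly random sequence of $\min\{n,\lfloor2c_0b\rfloor\}$ distinct vertices.

*Proof.* Relabel the vertices uniformly at random, which changes neither $f$ nor $\mathrm{OPT}$. Run $A$, and abort if it exceeds $12cb$ queries. The wrong value appears with probability at most $1/3$. If $\mathrm{OPT}(G)\le b$, the right value appears with probability at least $2/3-1/12>1/2$.

Repeat a sufficiently large constant number of times. Output a value if more than half of the runs return it, and output $?$ otherwise. For (c), reveal the random relabeling only when a vertex is first touched. ∎

**Conventions.** In Sections 3 and 5, $f$ is a nontrivial monotone graph property with a $c$-instance-optimal algorithm $A$, and $k$ is the size of a smallest witness. Constants may depend on $c$ but not on $f$, and $n$ is sufficiently large.

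**Paper organization.** Section 3 proves the zero-error lower bound. Section 4 constructs the transitive function. Section 5 extends the lower bound to bounded error.

## 3 Lower Bounds

**Theorem 3.1.** For every $c$ there is $n_0$ such that no nontrivial monotone property of graphs on $n\ge n_0$ vertices has a zero-error $c$-instance-optimal algorithm.

### 3.1 Some technical lemmas

The lemmas in this subsection allow $A$ to have bounded error.

**Lemma 3.2.** For every $\eta>0$ there is a constant $C$ with the following property. For every $s\ge1$ there is a family $\mathcal J_s$ of at most $(N+1)C^s$ graphs, each with at most $s$ edges, such that every witness with $s$ edges contains some $J\in\mathcal J_s$ with $|J|\ge(1-\eta)s$.

*Proof.* Let $H$ be a witness with $s$ edges. By Lemma 2.1, $T_A(H)\le cs$, and each edge of $H$ is queried with probability at least $1/3$. By Markov's inequality, each edge is among the first $6cs$ queries with probability at least $1/6$.

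Make $r$ independent runs, each cut off after $6cs$ queries, where $(5/6)^r\le\eta/2$. With probability at least $1/2$, they find all but $\eta s$ edges of $H$. There are at most $2^N$ witnesses, so some list of $N+1$ seeds contains a successful seed for each of them.

A fixed seed gives a decision tree with at most $2^{6crs}$ leaves. Let $\mathcal J_s$ consist of the edge sets of size at most $s$ found at the leaves of these $N+1$ trees. ∎

**Lemma 3.3.** There are constants $\gamma>0$ and $q\in(0,1/2)$ such that $k\ge\gamma n$, and with probability $1-o(1)$ a graph $G\sim G(n,q)$ satisfies
$$f(G)=0\qquad\text{and}\qquad\mathrm{OPT}(G)\le6N/k.$$

*Proof.* Let $H$ be a smallest witness. The test $A_k$ outputs $1$ with probability at least $0.99$ on $H$, and at most $0.01$ on the empty graph. Its queries on the empty graph meet a random copy of $H$ with probability at most $c_0k\cdot k/N$. So $k^2\ge0.98N/c_0$.

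Apply Lemma 3.2 with $\eta=1/4$, and put $q=(4C)^{-4}$. If some witness with $s$ edges has at least $s/2$ of them in $G$, then some $J\in\mathcal J_s$ has at least $s/4$ edges in $G$. The probability that this happens for any $s$ is at most
$$\sum_{s\ge k}(N+1)C^s2^sq^{s/4}\le2(N+1)2^{-k}=o(1).$$
Otherwise every witness has at least $k/2$ edges outside $G$. Then $f(G)=0$ and $\mathrm{dist}(G)\ge k/2$, so Lemma 2.1(b) applies. ∎

**Lemma 3.4.** For every constant $a$ there is a constant $m$ such that every witness $H$ with at most $an$ edges has a set $X$ of at most $m$ vertices for which $H-X$ has at most $n/4$ non-isolated vertices.

*Proof.* Apply Lemma 3.2 with $\eta=1/(16a)$ and $s=|H|$. Let $\varepsilon>0$ be a small constant, and let $X$ be the set of vertices of degree above $\varepsilon n$. Then $|X|\le2a/\varepsilon$. Suppose $H-X$ has more than $n/4$ non-isolated vertices.

For each permutation $\pi$, choose $J\in\mathcal J_s$ contained in $H^\pi$ that misses at most $n/16$ of its edges, and put $X'=\pi^{-1}(X)$. Then $J-X'$ has at least $n/8$ non-isolated vertices. It therefore contains a forest of stars with $\ell\ge n/16$ leaves.

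Fix a pair $(J,X')$ and such a forest. We bound the probability that a uniformly random $\pi$ gives this pair. Reveal $\pi$ everywhere except on the leaves, so that $\ell!$ equally likely completions remain. Every star center must be mapped to a vertex of degree at most $\varepsilon n$, so at most $(\varepsilon n)^\ell$ completions have $J\subseteq H^\pi$. The probability is thus at most
$$(\varepsilon n)^\ell/\ell!\le(16e\varepsilon)^{n/16}.$$
There are at most $(N+1)C^{an}2^n$ pairs $(J,X')$. For small enough $\varepsilon$, their probabilities sum to less than $1$, a contradiction. ∎

### 3.2 Packing a Witness with a Co-witness

A *common non-neighbor* of a vertex set is a vertex outside the set that has no edge to it.

**Lemma 3.5.** Fix $a,m,q$, and let $j_0=\lceil2m+8amq^{-2m}\rceil$. Suppose each of two graphs $H$ and $Z$ on $V$ satisfies the following.

(a) It has at most $an$ edges.

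(b) Removing some set of at most $m$ vertices leaves at most $n/4$ non-isolated vertices.

(c) Every set of $j\le j_0$ vertices has at least $q^jn/2$ common non-neighbors.

If $n$ is large, then some permutation $\psi$ of $V$ maps no edge of $H$ to an edge of $Z$.

*Proof.* Let $X_H$ and $X_Z$ be the sets from (b). We choose three more sets in each graph.

Choose a set $P_H$ of $|X_Z|$ vertices of $H$, one at a time. Each is a common non-neighbor of $X_H$ and the earlier choices. There are at least $q^{2m}n/2$ candidates, so by (a) we can take one of degree at most $4aq^{-2m}$. Let $S_H$ be the set of neighbors of $P_H$. It is disjoint from $X_H\cup P_H$ and has at most $4amq^{-2m}$ vertices. Define $P_Z$ and $S_Z$ symmetrically.

Next choose a set $R_H$ of $|S_Z|$ vertices, one at a time. Each is a common non-neighbor of $X_H\cup P_H\cup S_H$ and the earlier choices. Define $R_Z$ symmetrically. In each graph, call the vertices of these four sets *special*.

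Let $\psi$ map
$$X_H\to P_Z,\qquad P_H\to X_Z,\qquad S_H\to R_Z,\qquad R_H\to S_Z$$
bijectively. Map the non-special vertices that are non-isolated in $H-X_H$ to non-special vertices that are isolated in $Z-X_Z$. There is room for this by (b). Complete $\psi$ arbitrarily.

Suppose $uv\in H$ and $\psi(u)\psi(v)\in Z$. If $u\in X_H$, then $\psi(v)\in S_Z$, so $v\in R_H$. But $R_H$ has no edge to $X_H$. So neither endpoint is in $X_H$, and symmetrically neither image is in $X_Z$.

Hence $uv$ is an edge of $H-X_H$ and its image is an edge of $Z-X_Z$. This forces both endpoints to be special, so $u,v\in S_H\cup R_H$. A vertex of $R_H$ has no special neighbor, so $u,v\in S_H$. Their images then lie in $R_Z$, which spans no edge of $Z$. This is a contradiction. ∎

### 3.3 Proving Theorem 3.1

Suppose $A$ has zero error. Take $\gamma$ and $q$ from Lemma 3.3, put $a=3c/\gamma$, and take $m$ from Lemma 3.4.

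By the Chernoff bound, with high probability every set of $j\le j_0$ vertices in $G(n,q)$ has at least $q^jn/2$ common neighbors. Fix a graph $G$ with this property that also satisfies Lemma 3.3. Some run of $A$ on $G$ makes at most $6cN/k\le an$ queries.

Since $A$ never errs, the non-edges seen in this run contain a co-witness $Z$. It satisfies condition (a) of Lemma 3.5. It satisfies (b) by Lemma 3.4 applied to $f^*$. It satisfies (c) because it is disjoint from $G$.

The same argument for $f^*$ gives a witness $H$ of $f$ that satisfies (a)–(c). By Lemma 3.5, $E\setminus Z$ contains a copy of $H$, so $f(E\setminus Z)=1$. This contradicts the fact that $Z$ is a co-witness. ∎

## 4 Upper Bounds for a Transitive Function

**Theorem 4.1.** For every $n$ there is a nonconstant monotone transitive function on $n^2$ bits with a deterministic algorithm that makes at most $108\,\mathrm{bs}(x)$ queries on every input $x$. This algorithm is $324$-instance-optimal.

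### 4.1 The Function

Index the input bits by the torus $\mathbb Z_n^2$, and extend them periodically to $\mathbb Z^2$. An input $x$ defines a *walk* from every point. At a point holding $1$ the walk steps right, and at a point holding $0$ it steps up.

Walks satisfy the following *comparison principle*. Let $y\le x$, and start a $y$-walk and an $x$-walk on the same antidiagonal, with the first weakly to the left of the second. Then the first stays weakly to the left. Indeed, a single step cannot reverse a strict order, and at a common point the $y$-walk steps right only if the $x$-walk does.

Every walk is eventually periodic on the torus, so its fraction of right steps has a rational limit. This limit does not depend on the starting point. To see this, advance two walks to a common antidiagonal. One is then trapped between two translates of the other by multiples of $(n,-n)$. We call the limit the *rotation number* $\rho(x)$.

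Let $\theta=(\sqrt5-1)/2$, and define
$$f(x)=1\iff\rho(x)>\theta.$$
This function is nonconstant, invariant under translations of the torus, and monotone by the comparison principle. We will show that $\mathrm{OPT}(x)=\Theta(n\mu)$, where
$$\mu=|\rho(x)-\theta|^{-1/2}>1.$$

**Lemma 4.2.** Let $0\le a\le m$ be integers with $m\ge1$. If some walk makes at least $an$ right steps among its first $mn$ steps, then $\rho(x)\ge a/m$. If some walk makes at most $an$, then $\rho(x)\le a/m$.

*Proof.* Let the walk start at $z$, and put $v=n(a,m-a)$. In the first case, it is weakly to the right of $z+v$ after $mn$ steps. The walk from $z+v$ is a translate of the walk from $z$. By comparison and induction, our walk is weakly to the right of $z+iv$ after $imn$ steps, for every $i$. The second case is symmetric. ∎

**Lemma 4.3.** On each side of $\theta$ there is a fraction $a/m\in[1/3,2/3]$ with $\mu\le m\le3\mu$ and $|a/m-\theta|<1/\mu^2$. The same holds for $1-\theta$.

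*Proof.* The convergents $1/2,2/3,3/5,5/8,\dots$ lie alternately below and above $\theta$, and satisfy $|a/m-\theta|<1/m^2$. On each side, the first denominator is at most $3$, and consecutive denominators have ratio at most $3$. For $1-\theta$, replace $a$ by $m-a$. ∎

### 4.2 Our Algorithm

The algorithm follows the walk from the origin in rounds of $n$ steps. Let $r_m$ be the number of right steps in the first $m$ rounds. After round $m$, it proceeds as follows.

1. If $r_m\ge n\lceil m\theta\rceil$, return $1$.
2. If $r_m\le n\lfloor m\theta\rfloor$, return $0$.
3. Otherwise, start the next round.

By Lemma 4.2 and the irrationality of $\theta$, any answer it returns is right.

### 4.3 Analysis

Transposing the torus and complementing the bits replaces $\rho$ by $1-\rho$. Our arguments use only Lemma 4.3, which also holds for $1-\theta$. So we may assume that $\rho=\rho(x)>\theta$.

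**Lemma 4.4.** The algorithm makes at most $3n\mu$ queries.

*Proof.* Take $a/m>\theta$ from Lemma 4.3. Then $a/m<\rho$, so Lemma 4.2 gives $r_m>an\ge n\lceil m\theta\rceil$. The algorithm stops by round $m\le3\mu$. ∎

**Lemma 4.5.** $\mathrm{bs}(x)\ge n\mu/36$.

*Proof.* Setting a whole column to zero makes the rotation number $0$. So $\mathrm{bs}(x)\ge n$, which suffices if $\mu<18$. Otherwise put $I=\lfloor\mu/18\rfloor\ge\mu/36$. We find $I$ disjoint blocks in each column $j$.

Take $a/m<\theta$ from Lemma 4.3, and put $b=m-a$. Let $u_0=0$. Given $u_i$, follow the walk from $(j,u_i)$ until it first enters column $j+an$. Define $u_{i+1}$ so that the entry point is $(j+an,\,u_{i+1}+bn)$. Since $\rho>a/m$, this takes fewer than $mn$ steps by Lemma 4.2. Hence $u_{i+1}<u_i$. Let
$$B_i=\{(j,u):u_{i+1}\le u<u_i\}.$$

*Each block changes the answer.* Let $y$ be $x$ with the torus cells of $B_i$ set to zero. The $y$-walk from $(j,u_i)$ stays weakly to the left of the $x$-walk until the latter reaches $(j+an,\,u_{i+1}+bn)$. From that point, a $y$-walk goes straight up to $(j+an,\,u_i+bn)$. By comparison, the $y$-walk from $(j,u_i)$ makes at most $an$ right steps in $mn$ steps. So $\rho(y)\le a/m<\theta$.

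*The blocks are disjoint.* By periodicity, the walk from $(j,0)$ enters column $j+Ian$ after $Imn+u_I$ steps. If $u_I<-n$, then Lemma 4.2 gives $\rho\ge Ia/(Im-1)$. It follows that
$$\rho-\frac am\ge\frac a{m(Im-1)}>\frac1{9I\mu}\ge\frac2{\mu^2}.$$
But $\rho-a/m<2/\mu^2$ by the choice of $a/m$. So $u_I\ge-n$, and $B_0,\dots,B_{I-1}$ are disjoint on the torus. ∎

*Proof of Theorem 4.1.* Lemmas 4.4 and 4.5 bound the cost by $108\,\mathrm{bs}(x)$. By Lemma 2.1(a), this is at most $324\,\mathrm{OPT}(x)$. ∎

## 5 Extensions of Lower Bounds to Bounded Error

**Theorem 5.1.** For every $c$ there are $a$, $q>0$ and $n_0$ with the following property. Suppose a nontrivial monotone property $f$ of graphs on $n\ge n_0$ vertices has a $c$-instance-optimal algorithm. Then:

(a) $f$ has a witness and a co-witness with at most $an$ edges each;

(b) with probability $1-o(1)$, $f(G(n,q))=0$ and $f(G(n,1-q))=1$.

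Part (b) is Lemma 3.3 for $f$ and $f^*$. The rest of this section proves part (a).

### 5.1 Hiding a Witness in Noise

**Lemma 5.2.** For all $\lambda\ge1$ and $q\in(0,1/2)$ there is $\varepsilon>0$ such that the following holds for large $n$. Let $H$ have $k\ge1$ edges, of which at most $\varepsilon k$ meet vertices of degree above $\varepsilon n$. Let $G\sim G(n,q)$, and let $\pi$ be an independent uniform permutation. Then an algorithm with $K\le\lambda n^2/k$ queries distinguishes $G$ from $G\cup H^\pi$ with advantage at most $0.1$.

*Proof.* We may assume that the algorithm is deterministic and never repeats a query. Let $H_0$ be $H$ without the edges at vertices of degree above $\varepsilon n$. Put $k_0=|H_0|$ and $w_i=\deg_{H_0}(i)/n\le\varepsilon$.

Call $\pi(v)$ the *role* of $v$. A query is a *hit* if it lies in $H_0^\pi$. If the queries are $u_1v_1,u_2v_2,\dots$, define the *load*
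$$\sigma_t=\sum_{s\le t}\bigl(w_{\pi(u_s)}+w_{\pi(v_s)}\bigr).$$
Let $\mathbf P_h$ be the joint law of $\pi$ and the run when the first $h$ hits are answered $1$ and all other queries are answered from $G$. Thus $\mathbf P_0$ describes the run on $G$, and $\mathbf P_\infty$ the run on $G\cup H_0^\pi$. We use the following constants, none of which depends on $\varepsilon$:
$$M=\lceil300\lambda\rceil,\quad S_0=400\lambda,\quad S=MS_0,\quad B=8S+3(S+32\lambda+2),\quad h=\lceil100B\rceil^2.$$

**Step 1: a small load gives few hits.** We work under $\mathbf P_\infty$. Let $R$ be the number of vertices that belong to a hit made at a time $t$ with $\sigma_t\le S$. We claim that
$$\mathbf E\min\{R,n/8\}\le B.\tag{1}$$

A *state* before query $t$ consists of $\pi$ and the first $t-1$ answers. For fixed answers, its probability depends only on which of these queries are hits. Let $Q$ be the graph of these queries, and put
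$$\alpha(v)=\sum_{z:\,vz\in Q}w_{\pi(z)}+\frac1n\sum_{z:\,vz\in H_0^\pi}\deg_Q(z).$$
Each $\alpha(v)$ is nondecreasing in time, and $\sum_v\alpha(v)=2\sigma_{t-1}$. So at most $8S$ of the vertices counted by $R$ have $\alpha(v)>1/4$ just before their first hit.

Consider a state with next query $uv$ in which all of the following hold:

- $uv$ is the first hit at $v$;
- $\alpha(v)\le1/4$ and $\sigma_{t-1}\le S$;
- at most $n/8$ vertices have been hit so far.

We exchange the role of $v$ with that of a vertex $v'\notin\{u,v\}$, excluding three kinds of choices.

First, we exclude the at most $n/8$ vertices already hit. Second, we exclude those $v'$ for which the exchange turns an earlier query at $v$ or $v'$ into a hit. There are at most $n\alpha(v)\le n/4$ of them. Third, the exchange raises $\sigma_{t-1}$ by at most
$$w_{\pi(v')}\deg_Q(v)+w_{\pi(v)}\deg_Q(v').$$
Summed over $v'$, this is at most $4k_0K/n\le4\lambda n$. We exclude the at most $n/8$ choices for which it exceeds $32\lambda$.

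At least $n/3$ choices remain. Each gives a state with the same answers and the same earlier hits, and hence the same probability. The new state has load at most $S+32\lambda$, and $u$ keeps its role.

Conversely, a state with permutation $\pi'$ arises in this way from at most $nw_{\pi'(u)}$ exchanges, because $\pi'(v')$ must be a neighbor of $\pi'(u)$ in $H_0$. By double counting, the states under consideration have total probability at most
$$3\,\mathbf E\bigl[w_{\pi(u)}\mathbf 1\{\sigma_{t-1}\le S+32\lambda\}\bigr].$$
Summing over $t$ and over both endpoints of each query gives at most $3(S+32\lambda+2)$. This proves (1).

By Markov's inequality, $R<100B$ with probability at least $0.99$. In that case fewer than $h$ hits occur while the load is at most $S$.

**Step 2: few forced answers give a small load.** Partition the roles into $M$ classes, each of size at most $n/2$, so that at most $k_0/M$ edges of $H_0$ lie inside classes. A random balanced partition achieves this in expectation.

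For a class $I$, let $\tau_I$ be the first time $t$ at which one of two things happens: the part of $\sigma_t$ due to roles in $I$ exceeds $S_0$, or query $t$ is a hit with both roles in $I$. Under $\mathbf P_0$ the run is independent of $\pi$, so $\mathbf E\sigma_K\le4\lambda$. Therefore
$$\sum_I\mathbf P_0(\tau_I\le K)\le\frac{4\lambda}{S_0}+\frac{Kk_0}{MN}\le0.02.\tag{2}$$

Fix $I$, and condition on the restriction of $\pi^{-1}$ to $I$. Whether $\tau_I\le t$ is then determined by the first $t-1$ answers. Let $x_s$ be the $s$-th answer. Given $\pi$, the likelihood ratio of $\mathbf P_h$ to $\mathbf P_0$ at time $t$ is
$$\ell_t(\pi)=\prod_s x_s/q\le q^{-h},$$
where $s$ ranges over those of the first $h$ hits that occur by time $t$. Let $L_t$ be the average of $\ell_t(\pi)$ over all $\pi$ consistent with the conditioning. Under $\mathbf P_0$ this is a martingale, and
$$L_t-L_{t-1}=(x_t/q-1)\,b_t,\qquad0\le b_t\le q^{-h}p_t.$$
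Here $b_t$ depends only on the earlier answers, and $p_t$ is the fraction of those $\pi$ for which the pair $u_tv_t$ is a hit.

Suppose $t<\tau_I$. If both roles are in $I$, then $p_t=0$. If exactly one role $i$ is in $I$, then $p_t\le2w_i$. If neither is, then $p_t\le9k_0/n^2$. So $p_t\le5\varepsilon$ and $\sum_{t<\tau_I}p_t\le2S_0+9\lambda$. The martingale stopped at $\min\{\tau_I-1,K\}$ thus has variance at most
$$5\varepsilon\,q^{-2h-1}(2S_0+9\lambda).$$

For small $\varepsilon$, it follows that $\mathbf P_h$ and $\mathbf P_0$ differ by at most $0.01/M$ on the event $\tau_I\le K$. Together with (2), this gives $\mathbf P_h(\sigma_K>S)\le0.03$. The same calculation with $I=\emptyset$ shows that the full answer sequences under $\mathbf P_h$ and $\mathbf P_0$ are within total variation distance $0.01$.

**Step 3: combining the bounds.** Couple $\mathbf P_h$ and $\mathbf P_\infty$ by using the same $G$ and $\pi$. They make the same queries up to and including the $(h+1)$-st hit. By Steps 1 and 2, this hit occurs with probability at most $0.01+0.03$.

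Since $\ell_t\le q^{-h}$, the run under $\mathbf P_h$ queries an edge of $(H\setminus H_0)^\pi$ with probability at most $q^{-h}K\varepsilon k/N$. This is at most $0.01$ for small $\varepsilon$. Outside these events, that run equals the run on $G\cup H^\pi$. The total advantage is at most $0.06$. ∎

From now on, take $q$ from Lemma 3.3, and take $\varepsilon$ from Lemma 5.2 with $\lambda=3c_0$. Let $H$ be a smallest witness, and let $X$ be its set of vertices of degree above $\varepsilon n$.

The test $A_{6N/k}$ makes at most $\lambda n^2/k$ queries. It outputs $0$ with probability at least $0.98$ on $G\sim G(n,q)$, and at most $0.01$ on $G\cup H^\pi$. By Lemma 5.2, more than $\varepsilon k$ edges of $H$ meet $X$. Hence
$$|X|\ge\varepsilon k/n.\tag{3}$$

### 5.2 Rewiring High-Degree Vertices

**Lemma 5.3.** If $k\le\varepsilon n^2/8$, then $|X|$ is at most a constant.

*Proof.* Let $Y$ be the set of vertices of degree at most $\varepsilon n/2$. The average degree is at most $\varepsilon n/4$, so $|Y|\ge n/2$. Choose an integer constant $\Delta$ so large that $p=24c_0/(\varepsilon\Delta)$ satisfies $\Delta p^2\le0.1$. We may assume that $|X|\ge\Delta$.

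Choose a uniformly random set $D\subseteq X$ of size $\Delta$. Let $\varphi$ be a uniformly random injection from $D$ to $Y$, extended by the identity outside $D$. In $H^\varphi$, each vertex of $D$ has become a copy of a vertex of $Y$. So
$$|H^\varphi|\le k-\Delta\varepsilon n/2+2\Delta^2\le k-\Delta\varepsilon n/4.$$
By the minimality of $k$, we have $f(H^\varphi)=0$ and $\mathrm{dist}(H^\varphi)\ge\Delta\varepsilon n/4$. Hence $\mathrm{OPT}(H^\varphi)\le b$, where $b=6n/(\varepsilon\Delta)$. The test $A_b$ distinguishes $H^\varphi$ from $H$ with advantage at least $0.98$, using at most $pn/2$ random vertices.

Let $U$ contain each vertex independently with probability $p$. With probability $1-o(1)$, it is large enough to simulate the test. The map $\varphi$ fails to be injective on $U$ with probability at most $\Delta p^2\le0.1$. When it is injective, the test sees on $H^\varphi$ a copy of the subgraph of $H$ induced by $\varphi(U)$.

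It remains to compare $\varphi(U)$ with $U$. Both laws are invariant under permutations within each of $X$, $Y$ and $V\setminus(X\cup Y)$, and so is the event of injectivity. It therefore suffices to compare the numbers of vertices in these three parts, counted with multiplicity.

In both cases these are independent binomial variables with success probability $p$. The only change is that the numbers of trials $|X|$ and $|Y|$ become $|X|-\Delta$ and $|Y|+\Delta$. For fixed $p$ and $\Delta$, the total variation distance between $\mathrm{Bin}(r,p)$ and $\mathrm{Bin}(r+\Delta,p)$ tends to $0$ as $r$ grows. So if $|X|$ exceeds a suitable constant, the advantage is at most $0.3$, a contradiction. ∎

### 5.3 Dense Witnesses

For $W\in[0,1]^E$, let $\mathbb G(W)$ contain each pair $e$ independently with probability $W_e$. For a partition $\mathcal P$ of $V$, let $W_{\mathcal P}$ be obtained by averaging $W$ between every two parts and within every part. We use the following standard consequence of the weak regularity lemma [FK99] and the counting lemma; see [Lov12, Chapters 9 and 10].

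**Fact 5.4.** For every $s$ there is $T$ such that every sufficiently large graph $G$ has a partition $\mathcal P$ into at most $T$ parts with the following property. The subgraphs of $G$ and of $\mathbb G(G_{\mathcal P})$ induced by a uniformly random sequence of $s$ distinct vertices are within total variation distance $0.01$.

**Lemma 5.5.** For every constant $\kappa>0$, we have $k<\kappa N$ when $n$ is large.

*Proof.* Suppose $k\ge\kappa N$. Put $\Lambda=8/(q\kappa)$, and define
$$\Phi(W)=\frac1N\sum_{e}\bigl(W_e+\Lambda\max\{0,W_e-1+q\}\bigr).$$
Each summand is convex in $W_e$, with slope between $1$ and $\Lambda+1$.

For a constant $\delta>0$, put $\eta=\delta\kappa/(8(\Lambda+1))$ and $K=3c_0/\eta$. Since $K=O(1/\delta)$, we can fix $\delta$ so that $\delta\sqrt{K/q}\le0.1$. Then put $\beta=\min\{\kappa/4,\,1/(200K^2)\}$.

Call a graph *$\xi$-close* if it has the property after adding at most $\xi N$ edges. On a graph that is not $\xi$-close, $A_{3/\xi}$ outputs $0$ with probability at least $0.99$.

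Let $\mathcal U$ be the set of all $W$ for which $\mathbb G(W)$ is $\beta$-close with probability at least $0.9$. This set is compact. By Lemma 3.3 for $f^*$, it contains the constant vector $1-q$. Let $W$ minimize $\Phi$ on $\mathcal U$, so that $\Phi(W)\le1$. We will find an element of $\mathcal U$ with a smaller value.

**Lowering the potential.** Since $W\in\mathcal U$, we have $\sum_eW_e\ge0.9(\kappa-\beta)N\ge\kappa N/2$. Since $\Phi(W)\le1$, at most $\kappa N/4$ pairs have $W_e>1-q/2$. Multiply all the other weights by $1-\delta$, and call the result $W'$. Then
$$\Phi(W')\le\Phi(W)-\delta\kappa/4.\tag{4}$$

**The change is hard to detect.** The test $A_{3/\eta}$ sees at most $2K$ random vertices. On a $\beta$-close graph, they span one of the added edges with probability at most $2K^2\beta\le0.01$. So the test outputs $0$ on $\mathbb G(W)$ with probability at most $0.12$.

Each changed pair has Kullback–Leibler divergence at most $\delta^2W_e/(1-W_e)\le2\delta^2/q$. By the chain rule and Pinsker's inequality, $K$ adaptive queries distinguish $\mathbb G(W')$ from $\mathbb G(W)$ with advantage at most $\delta\sqrt{K/q}\le0.1$. So the test outputs $0$ on $\mathbb G(W')$ with probability at most $0.22$. Hence $\mathbb G(W')$ is $\eta$-close with probability at least $3/4$.

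**Returning to $\mathcal U$.** By Hoeffding's inequality and a union bound, with high probability all edge counts of $\mathbb G(W')$ between and within vertex sets are within $o(n^2)$ of their means. Fix an outcome $G'$ that has this property and is $\eta$-close. Add at most $\eta N$ edges to get a graph $G''$ with $f(G'')=1$.

Apply Fact 5.4 to $G''$ with $s=\lceil6c_0/\beta\rceil$, and put $W''=G''_{\mathcal P}$. The test $A_{3/\beta}$ outputs $0$ on $G''$ with probability at most $0.01$, and hence on $\mathbb G(W'')$ with probability at most $0.02$. So $W''\in\mathcal U$.

The partition has a bounded number of parts, so $\|W''-W'_{\mathcal P}\|_1\le(\eta+o(1))N$. By convexity, $\Phi(W'_{\mathcal P})\le\Phi(W')$. With (4), we get
$$\Phi(W'')\le\Phi(W')+(\Lambda+1)(\eta+o(1))\le\Phi(W)-\delta\kappa/8+o(1).$$
This contradicts the choice of $W$. ∎

### 5.4 Proving Theorem 5.1

Lemma 5.5 with $\kappa=\varepsilon/4$ gives $k\le\varepsilon n^2/8$. By Lemma 5.3, $|X|=O(1)$, so (3) gives $k=O(n)$. The same argument for $f^*$ gives a co-witness with $O(n)$ edges. This proves part (a). ∎
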